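\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\arr}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\nuke}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\IMG}{IMG}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{Groups associated with expanding maps and shift equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Nekrashevych attached a group $\V_f$ to each expanding self-covering
$f$ of a compact path connected metric space, and stated that $\V_f$ is
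finitely presented and determines $f$ up to topological conjugacy. We
give a short proof of the first statement. The second one is false:
infinitely many pairwise non-conjugate endomorphisms of the torus have
isomorphic groups. We replace it by an exact criterion, deduced from
Rubin's theorem by an elementary argument. Namely,
$\V_{f_1}\cong\V_{f_2}$ if and only if $f_1$ and $f_2$ are related by a
shift equivalence of degree $1$ modulo $\deg f_1-1$. For maps of prime
degree this does imply conjugacy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Iterations of an expanding self-covering $f:\M\arr\M$ of a compact
metric space carry small pieces of $\M$ onto large ones, so the system
looks the same on all scales. One can hope, therefore, to encode it by a
finitely presented group. For path connected $\M$ such a group $\V_f$
was proposed by V.~Nekrashevych~\cite{nek:fp}. It acts on the boundary
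of the tree of preimages of a point, by homeomorphisms defined locally
by lifting paths (see Section~\ref{s:definition}). The main
result~\cite[Theorem~1.1]{nek:fp} consists of two statements.
\begin{itemize}
\item[(A)] The group $\V_f$ has a finite presentation.
\item[(B)] Two maps have isomorphic groups exactly when they are
topologically conjugate.
\end{itemize}

Our goal is a simple treatment of this result. We prove (A) in full.
Statement (B) \emph{cannot be proved, because it is false}. We give a
counterexample, and prove the correct classification in its place, with
no additional assumptions on the maps.

Throughout the paper an \emph{expanding map} is a locally expanding
self-covering of a compact path connected metric space with more than
one point. (The group of a one-point space is trivial.)

\begin{theorem}
\label{th:fp}
The group $\V_f$ is finitely presented for every expanding map $f$.
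\end{theorem}

\begin{proposition}
\label{pr:counterexample}
For $k\ge 1$, let $\phi_k$ be the endomorphism of $\R^2/\Z^2$ with the
matrix
\[A_k=\begin{pmatrix}2&k\\ 0&2\end{pmatrix}.\]
The maps $\phi_k$ are expanding and no two of them are topologically
conjugate, but $\V_{\phi_k}\cong\V_{\phi_{4k}}$ for every $k$.
\end{proposition}

The relation that $\V_f$ does detect is a refinement of the following
notion, due to R.~Williams~\cite{williams}.

\begin{defi}
A \emph{shift equivalence} of \emph{lag} $n\ge 0$ between
$f_1:\M_1\arr\M_1$ and $f_2:\M_2\arr\M_2$ is a pair of continuous maps
$r:\M_1\arr\M_2$, $s:\M_2\arr\M_1$ such that
\begin{equation}
\label{eq:se}
rf_1=f_2r,\qquad sf_2=f_1s,\qquad sr=f_1^n,\qquad rs=f_2^n.
\end{equation}
\end{defi}

If $f_1, f_2$ are expanding maps, then $r$ and $s$ are automatically
finite coverings and $\deg f_1=\deg f_2$, see Lemma~\ref{lem:covering}.

\begin{theorem}
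\label{th:classification}
Let $f_1, f_2$ be expanding maps, and let $d=\deg f_1$. The groups
$\V_{f_1}$ and $\V_{f_2}$ are isomorphic if and only if there is a shift
equivalence $(r, s)$ between $f_1$ and $f_2$ with
$\deg r\equiv 1\pmod{d-1}$.
\end{theorem}

Topological conjugacy is the case $\deg r=1$. Statement (B) remains true
for a large class of maps.

\begin{corollary}
\label{cor:prime}
Let $f_1, f_2$ be expanding maps. Suppose that the monodromy action on a
fiber of $f_1$ is primitive, which is the case if $\deg f_1$ is prime.
Then $\V_{f_1}\cong\V_{f_2}$ if and only if $f_1$ and $f_2$ are
topologically conjugate.
\end{corollary}

In particular, the degree $4$ in Proposition~\ref{pr:counterexample} is
the smallest possible.

The argument for (B) in~\cite[Section~7]{nek:fp} combines a theorem of
M.~Rubin with the duality theory of hyperbolic groupoids to show that
$\V_f$ determines the natural extension of $f$. The error is in the
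passage from the natural extension to $f$, in the last paragraph
of~\cite[Subsection~7.2]{nek:fp}. A covering semi-conjugacy is claimed
there to be injective, on the grounds that points of one fiber have
disjoint trees of preimages and also a common forward image. These two
properties are compatible, as the semi-conjugacy $f$ of $f$ with itself
shows. Proposition~\ref{pr:counterexample} also
contradicts~\cite[Theorem~7.8]{nek:fp}.

We are not aware of an earlier correction of (B). Among related results,
C.~Tezer~\cite{tezer} classified natural extensions of expanding maps of
manifolds by a form of shift equivalence on fundamental groups. C.~Bruce
and X.~Li~\cite{bruceli} proved rigidity theorems for groupoids of
algebraic actions, including toral endomorphisms, which recover the
action up to mutual rational embeddings.

Statement (A) continues the work of E.~Scott~\cite{scott} and
C.~R\"over~\cite{roever}. It was extended to full contracting rational
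similarity groups, by a normal form argument, by J.~Belk, C.~Bleak,
F.~Matucci, and M.~Zaremsky~\cite{bbmz}. Our defining relations are
essentially those of~\cite{nek:fp}, and the simplification is in the
proof that they suffice. We never multiply more than two elements of the
nucleus at a time. As a result, the finitely presented cover of a
contracting group and the description of its kernel, which
\cite{nek:fp} takes from~\cite[Section~2.13]{nek:book}, are not needed.

Only two substantial results are used without proof: G.~Higman's theorem
that the groups $G_{d, k}$ are finitely presented, and M.~Rubin's
theorem. Both are also used in~\cite{nek:fp}.

The paper is organized in the following way.
Section~\ref{s:definition} recalls the definition of $\V_f$ and checks
Proposition~\ref{pr:counterexample} directly from it.
Section~\ref{s:coding} contains the standard facts on symbolic coding
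that we need, with proofs. Theorem~\ref{th:fp} is proved in
Section~\ref{s:fp}, and Theorem~\ref{th:classification} and
Corollary~\ref{cor:prime} in Section~\ref{s:reconstruction}.

The idea of the reconstruction is this. By Rubin's theorem, an
isomorphism of the groups comes from a homeomorphism $F$ between the
boundaries of the trees. Send a vertex $v$ to the vertex $\rho(v)$ of
the smallest cylinder containing the $F$-image of the cylinder of $v$,
and define $\sigma$ in the same way from $F^{-1}$. Connectedness of the
spaces forces $\rho$ and $\sigma$ to satisfy~\eqref{eq:se} at all but
finitely many vertices. Vertices are also points of the spaces, and $r$
and $s$ are the limits of $\rho$ and $\sigma$.

\section{The groups $\V_f$}
\label{s:definition}

\subsection{Definition}

Let $f:\M\arr\M$ be a covering of finite degree $d$ of a path connected
space, and let $t\in\M$. The levels of the \emph{tree of preimages}
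$T_t$ are disjoint copies of the sets $f^{-n}(t)$, $n\ge 0$, and the
parent of a non-root vertex $v$ is $f(v)$. We write $|v|$ for the level
of $v$. Paths and distances between vertices are always taken in $\M$,
but an equality of vertices includes equality of their levels.
\emph{Almost all} means all but finitely many.

The boundary $\partial T_t$ is the compact space of sequences
$\xi=(\xi_0, \xi_1, \ldots)$ with $\xi_0=t$ and $f(\xi_{j+1})=\xi_j$.
For a vertex $v$, the tree $T_v$ is a subtree of $T_t$, and
$\partial T_v$ is a clopen subset of $\partial T_t$, called a
\emph{cylinder}.

A path $\gamma$ from $p$ to $q$ defines an isomorphism
$S_\gamma:T_p\arr T_q$, which sends $v\in f^{-n}(p)$ to the end of the
lift $\gamma'$ of $\gamma$ by $f^n$ starting at $v$. Its restriction to
$T_v$ is $S_{\gamma'}$. We use the same notation for the induced map of
the boundaries. Paths are multiplied from right to left, so that
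$S_{\gamma\delta}=S_\gamma S_\delta$.

\begin{defi}
Let $\E_f$ be the monoid of all maps $\partial T_t\arr\partial T_t$ that
locally coincide with maps $S_\gamma$, where $\gamma$ joins two vertices
of $T_t$. Then $\V_f$ is the group of homeomorphisms belonging to $\E_f$.
\end{defi}

If $\gamma$ is a path from $t$ to $t'$, then $S_\gamma$ conjugates the
groups defined by these two basepoints. So the choice of $t$ is
irrelevant.

\subsection{Expanding maps}

A self-covering $f$ of a compact metric space is \emph{locally
expanding} if, for some compatible metric, there are $m\ge 1$, $L>1$,
and $\epsilon_0>0$ such that $\dist(f^m(p), f^m(q))\ge L\dist(p, q)$
whenever $\dist(p, q)<\epsilon_0$. Put $\lambda=L^{-1/m}<1$ and pass to
the metric $\sum_{i=0}^{m-1}\lambda^i\dist(f^i(p), f^i(q))$. We may then
assume that
\[\dist(f(p), f(q))\ge\lambda^{-1}\dist(p, q)\quad\text{whenever }
\dist(p, q)<\epsilon_0.\]

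\begin{lemma}
\label{lem:lifts}
For an expanding map $f$ there is $\epsilon>0$ such that the following
hold.
\begin{enumerate}
\item If $\diam\gamma<\epsilon$, then $S_\gamma$ depends only on the
endpoints of $\gamma$.
\item The lifts by $f^n$ of any fixed path have diameter $O(\lambda^n)$.
\item The set $f^{-n}(t)$ is $O(\lambda^n)$-dense in $\M$. In
particular, $d\ge 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of $f$ to a ball $B(p, \epsilon_0/2)$ has a
$\lambda$-Lipschitz inverse. Since $f$ is open and $\M$ is compact,
there is $\epsilon>0$ such that the image of this ball contains
$B(f(p), \epsilon)$ for every $p$. Composing the inverses, we get for
all $p$ and $n$ a $\lambda^n$-Lipschitz branch of $f^{-n}$ on
$B(f^n(p), \epsilon)$ sending $f^n(p)$ to $p$.

A path of diameter less than $\epsilon$ is lifted by applying such a
branch, which proves~(1). Any path is a finite product of such paths,
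which proves~(2). Since $\M$ is compact and connected, there is $k$ such
that any two points are joined by a chain of at most $k$ jumps of size
less than $\epsilon$. Lifting a chain from $f^n(p)$ to $t$, we find a
point of $f^{-n}(t)$ within $k\epsilon\lambda^n$ of $p$.
\end{proof}

Let $h\in\E_f$. By compactness, $\partial T_t$ is a finite disjoint
union of cylinders on each of which $h$ is equal to some $S_\gamma$.
Hence, for almost all $v$, the set $h(\partial T_v)$ is the cylinder of
a vertex, which we denote $h(v)$, and $h$ induces an isomorphism of
rooted trees $T_v\arr T_{h(v)}$. The vertices $v$ and $h(v)$ are joined
by a lift of one of finitely many paths, so
\begin{equation}
\label{eq:displacement}
\dist(v, h(v))=O(\lambda^{|v|}),
\end{equation}
with a constant depending on $h$.

\subsection{Example: Endomorphisms of the torus}

\begin{proof}[Proof of Proposition~\ref{pr:counterexample}]
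The covering $\phi_k$ is expanding, since $\|A_k^{-n}\|\to 0$. The
cokernel of $(\phi_k)_*-2$ on $H_1(\R^2/\Z^2)$ is $\Z\oplus\Z/k\Z$, so
$k$ is an invariant of topological conjugacy.

Let us compute the group. Write $A=A_k$, take $t=0$, and identify the
vertex $A^{-n}a+\Z^2$ of level $n$, where $a\in\Z^2$, with the coset
$a+A^n\Z^2$. The parent map becomes the natural projection
$\Z^2/A^{n+1}\Z^2\arr\Z^2/A^n\Z^2$. Since $A^2\Z^2=4\Z^2$, the boundary
of the tree is $\Z_2^2$, where $\Z_2$ is the ring of $2$-adic integers.

The paths from level $n$ to level $m$ are the projections of the paths
in $\R^2$ from $A^{-n}a$ to $A^{-m}b$, where $a, b\in\Z^2$. The lifts of
such a path $\gamma$ by $\phi_k^j$ go from $A^{-n-j}(a+A^nz)$ to
$A^{-m-j}(b+A^mz)$, for $z\in\Z^2$. Therefore,
\begin{equation}
\label{eq:affine}
S_\gamma(a+A^nz)=b+A^mz\qquad\text{for all } z\in\Z_2^2.
\end{equation}
So $S_\gamma$ is a restriction of an element of the group
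\[\Lambda_k=\{z\mapsto A_k^jz+c\;:\;j\in\Z,\ c\in\Z[1/2]^2\}\]
of affine transformations of $\mathbb{Q}_2^2$. Conversely, suppose that
$z\mapsto A^jz+c$ sends $z_0\in\Z_2^2$ to a point of $\Z_2^2$. Choose
$n\ge|j|$ and $a\in\Z^2$ such that $z_0\in a+A^n\Z_2^2$. Then $b=A^ja+c$
belongs to $\Z[1/2]^2\cap\Z_2^2=\Z^2$, and near $z_0$ our map is given
by~\eqref{eq:affine} with $m=n+j$. We conclude that $\V_{\phi_k}$
consists of all homeomorphisms of $\Z_2^2$ locally equal to elements of
$\Lambda_k$.

Consider now the baker's transformation
\[F(x,\ 2y+e)=(2x+e,\ y),\qquad x, y\in\Z_2,\quad e\in\{0, 1\}.\]
It is a homeomorphism of $\Z_2^2$, locally equal to the maps
$z\mapsto Pz+(e, -e/2)$, where $P=\operatorname{diag}(2, 1/2)$. The
matrix $P$ preserves $\Z[1/2]^2$ and satisfies $PA_kP^{-1}=A_{4k}$. It
follows that $F\V_{\phi_k}F^{-1}=\V_{\phi_{4k}}$.
\end{proof}

\section{Symbolic coding}
\label{s:coding}

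The constructions of this section come from~\cite[Chapters~3
and~5]{nek:book} and~\cite{nek:fp}.

\subsection{Self-similar groups and the Higman-Thompson group}

Let $X$ be an alphabet of $d\ge 2$ letters. We denote by $X^*$ the tree
of finite words, in which $v$ is the parent of $vx$, and by $X^\omega$
and $X^{-\omega}$ the spaces of right-infinite and left-infinite words.
A finite set $A\subset X^*$ is an \emph{antichain} if the cylinders
$vX^\omega$, $v\in A$, are disjoint. It is \emph{complete} if they also
cover $X^\omega$.

The \emph{sections} $g|_v$ of an automorphism $g$ of $X^*$ are defined
by $g(vw)=g(v)g|_v(w)$. A group $G$ of automorphisms is
\emph{self-similar} if it contains all sections of its elements. It is
\emph{contracting} if, in addition, there is a finite set
$\nuke\subset G$ such that for each $g\in G$ we have $g|_v\in\nuke$ for
almost all $v$.

For a self-similar group $G$, let $\V_G$ be the group of homeomorphisms
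of $X^\omega$ that are locally of the form $uw\mapsto vg(w)$, where
$u, v\in X^*$ and $g\in G$. We denote by $L_v(g)\in\V_G$ the element
acting by $vw\mapsto vg(w)$ on $vX^\omega$ and trivially elsewhere. For
$G=\{1\}$ we get the \emph{Higman-Thompson group} $\V_X$. We say that
$h\in\V_X$ \emph{replaces $u$ by $v$} if $h(uw)=vw$ for all
$w\in X^\omega$.

\begin{lemma}
\label{lem:antichains}
The cardinalities of complete antichains are exactly the positive
integers congruent to $1$ modulo $d-1$. If $\{u_1, \ldots, u_k\}$ and
$\{v_1, \ldots, v_k\}$ are incomplete antichains of cardinality $k$,
then some $h\in\V_X$ replaces every $u_i$ by $v_i$.
\end{lemma}

\begin{proof}
Complete antichains are the sets obtained from the root by repeatedly
splitting a word into its $d$ children, which gives the first claim. For
the second, complete both antichains. The numbers of added words are
positive and congruent modulo $d-1$, so we can make them equal by
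splitting added words. Now match the added words arbitrarily.
\end{proof}

\subsection{The iterated monodromy group}

Let $f:\M\arr\M$ be an expanding map. Put $X=f^{-1}(t)$, choose a path
$\ell_x$ from $t$ to each $x\in X$, and write $S_x=S_{\ell_x}$ and
$S_{x_1\ldots x_n}=S_{x_1}\cdots S_{x_n}$. We identify $X^*$ with $T_t$
by the isomorphism $v\mapsto S_v(t)$. Then $S_u(v)=uv$, and the lift of
$\ell_x$ by $f^{|v|}$ starting at $v$ ends at $xv$.

For a finite or left-infinite word $\alpha=\ldots x_2x_1$, concatenating
these lifts gives a path $\ell_{\alpha, v}$ through the vertices
$v, x_1v, x_2x_1v, \ldots$. Summing a geometric series, we get from
Lemma~\ref{lem:lifts}
\begin{equation}
\label{eq:ell}
\diam\ell_{\alpha, v}=O(\lambda^{|v|})
\end{equation}
uniformly in $\alpha$. If $\alpha$ is infinite, then the concatenation
converges to a point, which we denote $\pi(\alpha v)$ and include as the
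end of the path. Write $\ell_\alpha=\ell_{\alpha, \varnothing}$. Then
$\ell_{\alpha, v}$ is the lift of $\ell_\alpha$ by $f^{|v|}$ starting at
$v$, and $S_{\ell_u}=S_u$ for finite $u$.

The map $\pi:X^{-\omega}\arr\M$ is continuous by~\eqref{eq:ell}. Its
image is compact, and is dense by~\eqref{eq:ell} and
Lemma~\ref{lem:lifts}(3). So $\pi$ is surjective, and hence is a
quotient map.

The \emph{iterated monodromy group} $\IMG(f)$ consists of the
automorphisms $S_\gamma$ of $X^*$ defined by loops $\gamma$ at $t$. If
$\gamma$ is a path from a vertex $a$ to a vertex $b$, then
$S_b^{-1}S_\gamma S_a$ belongs to $\IMG(f)$, as it is defined by the
loop $\ell_b^{-1}\gamma\ell_a$.

\begin{proposition}
\label{pr:nucleus}
Let $\nuke$ be the set of all elements $S_b^{-1}S_\gamma S_a$, where
$a, b\in X^*$ and $\gamma$ is a path from $a$ to $b$ of diameter less
than $\epsilon/3$.
\begin{enumerate}
\item The set $\nuke$ is finite.
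\item The group $\IMG(f)$ is self-similar and contracting, and
$\V_f=\V_{\IMG(f)}$.
\item If $\pi(\alpha u)=\pi(\beta v)$ and $|u|=|v|$, then $g(u)=v$ for
some $g\in\nuke$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $k$ such that $\diam\ell_{\alpha, v}<\epsilon/3$ whenever
$|v|\ge k$. Write $a=ua'$ and $b=vb'$, where $|a'|=\min(k, |a|)$ and
$|b'|=\min(k, |b|)$. Then
$S_b^{-1}S_\gamma S_a=S_{b'}^{-1}S_{\gamma'}S_{a'}$ for the path
$\gamma'=\ell_{v, b'}^{-1}\gamma\ell_{u, a'}$ of diameter less than
$\epsilon$. By Lemma~\ref{lem:lifts}(1), this element is determined by
the pair $(a', b')$, and there are finitely many such pairs.

(2) If $g=S_\gamma$ for a loop $\gamma$, then
$g|_v=S_{g(v)}^{-1}S_{\gamma_v}S_v$, where $\gamma_v$ is the lift of
$\gamma$ starting at $v$. This element belongs to $\IMG(f)$ for all $v$,
and to $\nuke$ for almost all $v$, by Lemma~\ref{lem:lifts}(2). The maps
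defined by paths from $a$ to $b$ are exactly the maps $S_bgS_a^{-1}$ for
$g\in\IMG(f)$, hence $\V_f=\V_{\IMG(f)}$.

(3) The path $\ell_{\beta, v}^{-1}\ell_{\alpha, u}$ goes from $u$ to
$v$, and its image under $f^{|u|}$ is the loop
$\ell_\beta^{-1}\ell_\alpha$. So the element $g$ defined by this loop
maps $u$ to $v$. Write $\alpha=\alpha'a$ and $\beta=\beta'b$ for long
finite words $a, b$. Then $g=S_b^{-1}S_\gamma S_a$ for
$\gamma=\ell_{\beta', b}^{-1}\ell_{\alpha', a}$, hence $g\in\nuke$
by~\eqref{eq:ell}.
\end{proof}

Denote by $\mathcal{H}$ the finite subset $\nuke\cup\{S_x\;:\;x\in X\}$
of $\E_f$. The graph with the edges $(v, h(v))$, $h\in\mathcal{H}$, is
the self-similarity complex of~\cite[Chapter~3]{nek:book}. The next
lemma says that it has one end.

\begin{lemma}
\label{lem:constant}
Let $\psi$ be a function defined at almost all vertices. Suppose that
for every $h\in\mathcal{H}$ we have $\psi(h(v))=\psi(v)$ for almost all
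$v$. Then $\psi$ takes the same value at almost all vertices.
\end{lemma}

\begin{proof}
Choose $k$ such that all the equalities hold for $|v|\ge k$. For such
$v$ we have $\psi(xv)=\psi(v)$, so it is enough to show that $\psi$ is
constant on $X^k$. The non-empty closed sets $\pi(X^{-\omega}v)$,
$v\in X^k$, cover $\M$. By Proposition~\ref{pr:nucleus}(3), two of them
can intersect only if the corresponding values of $\psi$ are equal.
Since $\M$ is connected, all the values are equal.
\end{proof}

\section{Finite presentation}
\label{s:fp}

By Proposition~\ref{pr:nucleus}, Theorem~\ref{th:fp} is a particular
case of the following statement, which is~\cite[Theorem~5.9]{nek:fp}.

\begin{theorem}
\label{th:contracting}
The group $\V_G$ is finitely presented for every contracting
self-similar group $G$.
\end{theorem}

The elements of $\V_X$ supported on a given union of $k\ge 1$ disjoint
cylinders form a copy of the group $G_{d, k}$ of G.~Higman. We use his
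theorem that all groups $G_{d, k}$, including $\V_X=G_{d, 1}$, are
finitely presented, see~\cite{higman} or~\cite{brown}.

Let $\nuke$ be as in the definition of a contracting group. Each element
of $G$ has finitely many sections, so we may enlarge $\nuke$ and assume
that it contains $1$ and is closed under taking inverses and sections.
Then $\nuke^2=\{gg'\;:\;g, g'\in\nuke\}$ is also closed under taking
sections. Let $W$ be the set of words of length at least $2$, and note
that every antichain of one or two words of $W$ is incomplete. Let
$\tau_{v, g}\in\V_X$ be the element that replaces $vx$ by $vg(x)$ for
all $x\in X$ and acts trivially outside $vX^\omega$.

Define $\Gamma$ as the group generated by the group $\V_X$ and symbols
$[v, g]$, for $v\in W$ and $g\in\nuke^2$, subject to the following
relations.
\begin{itemize}
\item[(R1)] $h[u, g]h^{-1}=[v, g]$, if $h\in\V_X$ replaces $u$ by $v$.
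\item[(R2)] $[u, g]$ and $[v, g']$ commute, if
$uX^\omega\cap vX^\omega=\emptyset$.
\item[(R3)] $[v, g][v, g']=[v, gg']$, if $g, g'\in\nuke$.
\item[(R4)] $[v, g]=\tau_{v, g}\prod_{x\in X}[vx, g|_x]$.
\end{itemize}
The elements $L_v(g)$ satisfy these relations. We get a homomorphism
$\theta:\Gamma\arr\V_G$ that is identical on $\V_X$ and sends $[v, g]$
to $L_v(g)$. Theorem~\ref{th:contracting} follows from the next two
lemmas.

\begin{lemma}
The group $\Gamma$ is finitely presented.
\end{lemma}

\begin{proof}
Fix $o\in W$, and let $K\le\V_X$ be the pointwise stabilizer of
$oX^\omega$. By Lemma~\ref{lem:antichains}, for every $v\in W$ some
$h\in\V_X$ replaces $o$ by $v$, and $h$ is unique up to right
multiplication by $K$. Hence (R1) is equivalent to the condition that
the elements $[o, g]$ commute with $K$, together with the definitions
$[v, g]=h[o, g]h^{-1}$ of the other symbols. By Higman's theorem, $\V_X$
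is finitely presented and $K$ is finitely generated. So the group
defined by (R1) alone is finitely presented.

In this group, each of the relations (R3) and (R4) is conjugate by an
element of $\V_X$ to a relation with $v=o$. By
Lemma~\ref{lem:antichains}, each of the relations (R2) is conjugate to
one in which $(u, v)$ is a fixed pair. Thus finitely many of them
suffice.
\end{proof}

\begin{lemma}
The homomorphism $\theta$ is an isomorphism.
\end{lemma}

\begin{proof}
Call an element of $\Gamma$ a \emph{table} if it can be written as
$h\prod_{v\in A}[v, g_v]$, where $h\in\V_X$, $A\subset W$ is an
antichain, and $g_v\in\nuke^2$. Every element of $\V_G$ has the form
$vw\mapsto v'g_v(w)$ with $g_v\in\nuke$ on each cylinder $vX^\omega$ of
a sufficiently deep level. So it is the image of a table, and $\theta$
is surjective.

Let $\Sigma_n\le\V_X$ be the group of permutations of the prefixes of
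length $n$. Apply (R4) to a factor of $\prod_{v\in A}[v, g_v]$. The
element $\tau_{v, g_v}$ commutes with the other factors by (R1), and can
be moved to the front. Repeating this, we get for all large $n$
\begin{equation}
\label{eq:split}
\prod_{v\in A}[v, g_v]=\tau\prod_{v\in A}\ \prod_{u\in X^{n-|v|}}
[vu, g_v|_u],\qquad\text{for some }\tau\in\Sigma_n.
\end{equation}
For large $n$ all the sections $g_v|_u$ belong to $\nuke$, and
$[v, 1]=1$ by (R3). So every table can be written, for all large $n$, as
\[p=h\prod_{v\in X^n}[v, g_v],\qquad g_v\in\nuke.\]

We claim that every element of $\Gamma$ is a table. By (R3), the
elements $h'\in\V_X$ and $[u, g]$ with $g\in\nuke$ generate $\Gamma$ as
a monoid, so it is enough to check that $ph'$ and $p[u, g]$ are tables.
If $n$ is large, then $(h')^{-1}$ replaces each $v\in X^n$ by some
$v'\in W$, and (R1) gives
\[ph'=hh'\prod_{v\in X^n}[v', g_v].\]
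If $n$ is large, then~\eqref{eq:split} also gives
$[u, g]=\tau\prod_{v\in X^n}[v, g'_v]$ with $\tau\in\Sigma_n$ and
$g'_v\in\nuke$. By (R1)--(R3),
\[p[u, g]=h\tau\prod_{v\in X^n}[v, g_{\tau(v)}g'_v].\]
Both products are tables, which proves the claim.

Suppose now that a table $p=h\prod_{v\in A}[v, g_v]$ is in the kernel of
$\theta$. Then $\prod_{v\in A}L_v(g_v)=h^{-1}\in\V_X$, so almost all
sections of every $g_v$ are trivial. By~\eqref{eq:split}, $p=h\tau$
belongs to $\V_X$. As $\theta$ is identical on $\V_X$, we get $p=1$.
\end{proof}

\section{Reconstruction up to shift equivalence}
\label{s:reconstruction}

In this section $f_i:\M_i\arr\M_i$, for $i=1, 2$, are expanding maps
with basepoints $t_i$. We use a common constant $\lambda<1$ for both of
them.

\subsection{Shift equivalences}

\begin{lemma}
\label{lem:covering}
Let $(r, s)$ be a shift equivalence of lag $n$ between $f_1$ and $f_2$.
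Then $r$ and $s$ are finite coverings, $f_1$ and $f_2$ have the same
degree $d$, and $\deg r\cdot\deg s=d^n$.
\end{lemma}

\begin{proof}
The map $r$ is locally injective, since $sr=f_1^n$ is. Let us show that
it is open. If $q_j\to r(p)$, then $s(q_j)\to f_1^n(p)$, so there are
points $p_j\to p$ with $f_1^n(p_j)=s(q_j)$. The points $r(p_j)$ and
$q_j$ tend to $r(p)$ and have the same image $rs(q_j)$ under the locally
injective map $f_2^n$. Hence $r(p_j)=q_j$ for large $j$.

So $r$ is a local homeomorphism between compact connected metric spaces,
hence a finite covering. The same is true for $s$. It remains to compare
the degrees in~\eqref{eq:se}.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{th:classification}]
Let $n$ be the lag, and choose the basepoints so that $t_1=s(t_2)$. Then
$r^{-1}(t_2)\subset f_1^{-n}(t_1)$, so the set
\[D=\{\xi\in\partial T_{t_1}\;:\;r(\xi_n)=t_2\}\]
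is a disjoint union of $\deg r$ cylinders. By~\eqref{eq:se}, the maps
$\hat r:D\arr\partial T_{t_2}$ and $\hat s:\partial T_{t_2}\arr D$ given
by
\[\hat r(\xi)_j=r(\xi_{j+n}),\qquad\hat s(\eta)_j=s(\eta_j)\]
are mutually inverse homeomorphisms.

The maps $r$ and $s$ send lifts of a path to lifts of its image. Hence
$\hat sS_\gamma=S_{s(\gamma)}\hat s$ on the domain of $S_\gamma$, for
every path $\gamma$ between vertices of $T_{t_2}$. In the same way,
$\hat rS_\gamma=S_{r(\gamma)}\hat r$ for every path between vertices of
$T_{t_1}$ of levels at least $n$ whose cylinders lie in $D$.
Consequently, $\hat s$ conjugates $\V_{f_2}$ to the group of all
homeomorphisms of $D$ that are locally of the form $S_\gamma$.

Since $\deg r\equiv 1\pmod{d-1}$, the space $\partial T_{t_1}$ is also a
disjoint union of $\deg r$ cylinders, by Lemma~\ref{lem:antichains}.
Match them with the cylinders of $D$ and join the corresponding vertices
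by paths. We get a homeomorphism $D\arr\partial T_{t_1}$ that is locally
of the form $S_\gamma$. It conjugates the above group of homeomorphisms
of $D$ to $\V_{f_1}$.
\end{proof}

\subsection{From groups to trees}

We use M.~Rubin's theorem in the following form,
see~\cite[Corollary~3.5]{rubin}. A short proof is given in~\cite{bem}.

\begin{theorem}
For $i=1, 2$, let $G_i$ be a group of homeomorphisms of a locally
compact Hausdorff space $Y_i$ without isolated points. Suppose that for
every open set $U\subset Y_i$ and every $y\in U$, the orbit of $y$ under
the elements of $G_i$ acting trivially outside $U$ is dense in a
neighborhood of $y$. Then every isomorphism $G_1\arr G_2$ is conjugation
by a homeomorphism $Y_1\arr Y_2$.
\end{theorem}

The theorem applies to $\V_f$, since the elements of $\V_X$ supported on
a cylinder act on it with dense orbits. Suppose from now on that
$\V_{f_1}\cong\V_{f_2}$. We get a homeomorphism
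$F:\partial T_{t_1}\arr\partial T_{t_2}$ such that
$F\V_{f_1}F^{-1}=\V_{f_2}$.

A map belongs to $\E_f$ if and only if it locally coincides with
elements of $\V_f$. Indeed, if $u, v$ are non-empty words, then
$S_vgS_u^{-1}$ is a restriction of $hL_u(g)$, where $h\in\V_X$ replaces
$u$ by $v$. Therefore, $h\mapsto h^F=FhF^{-1}$ is a bijection
$\E_{f_1}\arr\E_{f_2}$.

\begin{defi}
For a vertex $v$ of $T_{t_1}$, let $\rho(v)$ be the vertex of $T_{t_2}$
such that $\partial T_{\rho(v)}$ is the smallest cylinder containing
$F(\partial T_v)$. Define $\sigma:T_{t_2}\arr T_{t_1}$ in the same way,
using $F^{-1}$.
\end{defi}

Since $F$ is uniformly continuous, $|\rho(v)|\to\infty$ as
$|v|\to\infty$. Let $h\in\E_{f_1}$. For almost all $v$, the map $h^F$
induces an isomorphism of $T_{\rho(v)}$ with $T_{h^F(\rho(v))}$, and
sends $F(\partial T_v)$ to $F(\partial T_{h(v)})$. It then sends the
smallest cylinder containing the first set to the smallest cylinder
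containing the second. In other words,
\begin{equation}
\label{eq:equivariance}
\rho(h(v))=h^F(\rho(v))\qquad\text{for almost all } v.
\end{equation}
Symmetric statements hold for $\sigma$.

\begin{proposition}
\label{pr:discrete}
There is $n\ge 0$ such that the equalities
\[\rho f_1=f_2\rho,\qquad\sigma f_2=f_1\sigma,\qquad
\sigma\rho=f_1^n,\qquad\rho\sigma=f_2^n\]
hold at almost all vertices.
\end{proposition}

\begin{proof}
The cylinder of $\rho f_1(v)$ contains the cylinder of $\rho(v)$, and
the cylinder of $\sigma\rho(v)$ contains the cylinder of $v$. So for
every non-root vertex $v$ there are unique integers $k(v), n(v)\ge 0$
such that
\[\rho f_1(v)=f_2^{k(v)}\rho(v),\qquad\sigma\rho(v)=f_1^{n(v)}(v).\]
Let $h\in\E_{f_1}$. For almost all $v$, the map $h$ is an isomorphism on
the trees $T_{f_1(v)}$ and $T_{\sigma\rho(v)}$, and $h^F$ is an
isomorphism on $T_{\rho f_1(v)}$. Inside these trees they commute with
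passing to the parent. By~\eqref{eq:equivariance} and its analog for
$\sigma$, we have for almost all $v$
\begin{gather*}
\rho f_1h(v)=h^F\rho f_1(v)=h^Ff_2^{k(v)}\rho(v)=f_2^{k(v)}\rho h(v),\\
\sigma\rho h(v)=h\sigma\rho(v)=hf_1^{n(v)}(v)=f_1^{n(v)}h(v).
\end{gather*}
Thus $k(h(v))=k(v)$ and $n(h(v))=n(v)$. By Lemma~\ref{lem:constant},
there are constants $k, n$ such that $\rho f_1=f_2^k\rho$ and
$\sigma\rho=f_1^n$ at almost all vertices. By symmetry,
$\sigma f_2=f_1^{k'}\sigma$ and $\rho\sigma=f_2^{n'}$ at almost all
vertices, for some $k', n'\ge 0$. Then, again at almost all vertices,
\[f_1^{n+1}=\sigma\rho f_1=\sigma f_2^k\rho=f_1^{kk'+n}.\]
Comparing the levels, we get $k=k'=1$. Finally,
$f_2^{n'}\rho=\rho\sigma\rho=\rho f_1^n=f_2^n\rho$ gives $n'=n$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:classification}}

It remains to pass from $\rho$ and $\sigma$ to maps of the spaces, and
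to compute the degree.

\begin{lemma}
\label{lem:limit}
There is a continuous map $r:\M_1\arr\M_2$ such that $\rho(v_j)\to r(p)$
for every sequence of vertices with $|v_j|\to\infty$ and $v_j\to p$ in
$\M_1$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{s:coding} for $f_1$. The equality
$\rho f_1=f_2\rho$ at almost all vertices implies that $|\rho(v)|-|v|$
is bounded. Apply~\eqref{eq:displacement} to the finitely many maps
$h^F$, $h\in\mathcal{H}$. By~\eqref{eq:equivariance}, there is $C$ such
that
\begin{equation}
\label{eq:edges}
\dist(\rho(v), \rho(h(v)))\le C\lambda^{|v|}\qquad\text{for all }
v\in X^*,\ h\in\mathcal{H}.
\end{equation}
Taking $h=S_x$, we see that the limit
$\tilde r(\ldots x_2x_1)=\lim_{j\to\infty}\rho(x_j\ldots x_2x_1)$ exists
in $\M_2$, and that
\begin{equation}
\label{eq:rtilde}
\dist(\tilde r(\alpha v), \rho(v))\le\frac{C\lambda^{|v|}}{1-\lambda}
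\qquad\text{for all }\alpha\in X^{-\omega},\ v\in X^*.
\end{equation}
In particular, $\tilde r:X^{-\omega}\arr\M_2$ is continuous.

If $\pi(\alpha)=\pi(\beta)$, then for every $j$ some element of $\nuke$
maps the suffix of $\alpha$ of length $j$ to that of $\beta$, by
Proposition~\ref{pr:nucleus}(3). Then~\eqref{eq:edges} gives
$\tilde r(\alpha)=\tilde r(\beta)$. Since $\pi$ is a quotient map,
$\tilde r=r\pi$ for a continuous map $r$.

Let $v_j$ be as in the statement, and fix $\alpha\in X^{-\omega}$. Then
$\pi(\alpha v_j)\to p$ by~\eqref{eq:ell}, so
$\tilde r(\alpha v_j)\to r(p)$. Hence $\rho(v_j)\to r(p)$
by~\eqref{eq:rtilde}.
\end{proof}

Let $s:\M_2\arr\M_1$ be obtained from $\sigma$ in the same way. By
Lemma~\ref{lem:lifts}(3), every point of $\M_i$ is a limit of vertices
whose levels tend to infinity. Passing to the limit in
Proposition~\ref{pr:discrete}, we get the equalities~\eqref{eq:se}. So
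$(r, s)$ is a shift equivalence, and Lemma~\ref{lem:covering} applies.

Let us show that $|\rho^{-1}(w)|=\deg r$ for almost all vertices $w$ of
$T_{t_2}$. For almost all $w$, the elements of $\rho^{-1}(w)$ are
distinct points of the fiber $f_1^{-n}(\sigma(w))$. So the distances
between them are bounded below by a positive constant independent of
$w$. Suppose that infinitely many vertices $w$ have more than $\deg r$
preimages. Passing to convergent subsequences and using
Lemma~\ref{lem:limit}, we find a point with more than $\deg r$ preimages
under $r$, which is impossible. So $|\rho^{-1}(w)|\le\deg r$ for almost
all $w$, and similarly $|\sigma^{-1}(v)|\le\deg s$ for almost all $v$.
On the other hand, almost every $w$ has $d^n=\deg r\cdot\deg s$
preimages under $\rho\sigma$, by Proposition~\ref{pr:discrete}. This
forces $|\rho^{-1}(w)|=\deg r$.

Take now a large number $l$, and let $A=\{v\;:\;|\rho(v)|=l\}$. We have
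just shown that $|A|=d^l\deg r$. Along any $\xi\in\partial T_{t_1}$, the
number $|\rho(\xi_j)|$ grows by exactly one at each step, from a level
independent of $\xi$ onward. Hence, for $l$ large enough, every $\xi$
passes through exactly one vertex of $A$. So $A$ is a complete
antichain, and Lemma~\ref{lem:antichains} gives
\[\deg r\equiv d^l\deg r=|A|\equiv 1\pmod{d-1}.\]
This finishes the proof of Theorem~\ref{th:classification}.\qed

\begin{example}
The congruence in Theorem~\ref{th:classification} cannot be omitted. The
maps $\phi_1$ and $\phi_2$ are shift equivalent, since $A_1=SR$ and
$A_2=RS$ for
\[R=\begin{pmatrix}2&0\\ 0&1\end{pmatrix},\qquad
S=\begin{pmatrix}1&1\\ 0&2\end{pmatrix}.\]
Let $(r, s)$ be any shift equivalence between them. The matrix $B$ of
$r$ on the first homology satisfies $BA_1=A_2B$, so it is upper
triangular with diagonal $(2e, e)$ for some $e\in\Z$. Then $\deg r=2e^2$
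divides a power of $4$, hence $\deg r\equiv 2\pmod 3$. Consequently,
$\V_{\phi_1}\not\cong\V_{\phi_2}$.
\end{example}

\subsection{Maps with primitive monodromy}

The argument below uses the classical connection, going back to
J.~Ritt~\cite{ritt}, between factorizations of a covering and invariant
partitions of its fiber.

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
The monodromy action is transitive, as $\M_1$ is path connected, so it
is primitive if $\deg f_1$ is prime. By Theorem~\ref{th:classification},
it is enough to show that if the action is primitive and $f_1, f_2$ are
shift equivalent, then they are conjugate.

Let $(r, s)$ be a shift equivalence of the smallest lag $n$. If $r$ is
injective, then it is a conjugacy. Suppose that $r(p)=r(p')$ for some
$p\ne p'$. Then $n\ge 1$ and $f_1^n(p)=f_1^n(p')$. Replacing $(p, p')$
by the last pair of distinct points $(f_1^j(p), f_1^j(p'))$, we may
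assume that $p$ and $p'$ lie in one fiber of $f_1$.

Partition every fiber of $f_1$ into the level sets of $r$. If $\gamma_1$
and $\gamma_2$ are lifts of a path $\gamma$ by $f_1$, then $r(\gamma_1)$
and $r(\gamma_2)$ are lifts of $r(\gamma)$ by $f_2$. So they have a
common beginning if and only if they have a common end. This means that
lifting of paths preserves our partitions. One of the parts contains
both $p$ and $p'$, so, by primitivity, $r$ is constant on every fiber of
$f_1$.

It follows that $r=r'f_1$ for a continuous map $r'$. Then
\[r'f_1f_1=f_2r'f_1,\qquad sr'f_1=f_1^n,\qquad r'sf_2=r'f_1s=f_2^n.\]
Cancelling the surjective maps $f_1$ and $f_2$ on the right, we see that
$(r', s)$ is a shift equivalence of lag $n-1$. This contradicts the
choice of $n$.
\end{proof}

\end{document}
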